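\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\alg}{\mathsf A}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Kil}{\mathsf K}
\newcommand{\kil}{\mathsf k}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fock}{\mathcal F}
\newcommand{\Weyl}{\mathcal W}
\newcommand{\Ult}{\mathcal U}
\newcommand{\Step}{\mathbb S}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the dilation theorem for convolution cocycles]
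{A short proof of the dilation theorem for completely positive quantum
stochastic convolution cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skalski's theorem, that every Markov-regular completely positive contractive
quantum stochastic convolution cocycle on a $C^*$-bialgebra has a
*-homomorphic dilation, is proved directly from the definitions, without
quantum stochastic calculus. The noise dimension space of the dilation is an
ultraproduct of Stinespring spaces, and the dilation is given by a closed
formula. The structure of the stochastic generator and the stochastic
Stinespring decomposition follow.
\end{abstract}

\maketitle

Quantum stochastic convolution cocycles are Fock space processes whose
increments compose by means of a coproduct. Lindsay and Skalski introduced
them as a generalisation of quantum L\'evy processes (\cite{schu},
\cite{franz}), first on coalgebras (\cite{LS1}) and then in a
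$C^*$-algebraic setting (\cite{LS2}, \cite{LS3}). Following work on
standard quantum stochastic cocycles (\cite{dilate}, \cite{Stine}), Skalski
proved that every Markov-regular, completely positive and contractive
convolution cocycle on a $C^*$-bialgebra is the vacuum conditional expectation
of a Markov-regular *-homomorphic one with a larger noise dimension space
(\cite{Ska}, Theorem 4.4; also \cite{thesis}, Theorem 4.7.5).

Our purpose is to give a short proof of this theorem, for arbitrary
$C^*$-bialgebras and noise dimension spaces. Given the cocycle $l$, we take a
Stinespring representation of each map $l_{1/n}$ and form the ultraproduct
$\pi$ of these representations. By Markov-regularity, the vacuum is at
distance $O(n^{-1/2})$ from a vector on which the $n$th representation acts as
the counit. The difference, multiplied by $\sqrt n$, defines a vector $\eta$
in the ultraproduct. The dilation is then the direct sum of the convolution
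powers of $\pi$, conjugated by the Weyl operators of $\eta$. The pair
$(\pi,\eta)$ also yields the other two principal results of \cite{Ska}: the
form of the generator on a $C^*$-hyperbialgebra (Theorem 3.3 there) and the
stochastic Stinespring decomposition (Theorem 5.3 there).

The proof in \cite{Ska} starts from the theorem of \cite{LS2} that the cocycle
solves a quantum stochastic differential equation with completely bounded
coefficient. This coefficient is analysed by means of a nonnegative-definite
kernel from \cite{lp}, an inductive limit over finite-dimensional noise
spaces, and an innerness theorem for derivations. It is then enlarged so as to
satisfy certain structure relations, and these imply multiplicativity of the
solution by a further theorem (\cite{LS2}, based on \cite{lwhom}). The later
analysis of generators in \cite{LS3} also draws on the theory of standard
cocycles, for which the direct treatment in \cite{lwcb} uses the
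Christensen--Evans theorem. We need none of these results. Apart from the
definition of Weyl operators, our proof of the dilation theorem uses
Stinespring's theorem, the support projection of a character, a limit along an
ultrafilter, and the fact that norm-continuous semigroups are exponentials.

Several ingredients are borrowed. The semigroup decomposition
(Lemma~\ref{semi}) comes from \cite{lwjfa} and \cite{LS2}. Lemma~\ref{near} is
an easy case of an estimate of Bures (\cite{Bur}), and the support of the
counit is put to related use in \cite{LS4}. The cocycles of
Proposition~\ref{model} are the known ones of Poisson type: their generators
appear in \cite{LS2}, and perturbation by Weyl operators is treated in
\cite{franz} and \cite{LS1}. Rescaling almost invariant vectors and passing to
a limit representation is a familiar device in the study of property (T) (see
\cite{Sha}), and our scaling of Fock space vectors is that of quantum random
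walk approximation (\cite{FrS}). What we believe to be new is the proof of
Theorem~\ref{triple}, which obtains all the data of the dilation from the
cocycle in one step.

Sections 1 and 2 fix the notation and definitions. The pair $(\pi,\eta)$ is
constructed in Section 3, the dilation in Section 4, and the Stinespring
decomposition in Section 5. The whole proof of the dilation theorem
(Theorem~\ref{main}) consists of Lemmas~\ref{semi} and~\ref{near},
Theorem~\ref{triple} and Proposition~\ref{model}.

\section{Preliminaries}

We keep most of the conventions of \cite{Ska}, including the abbreviations QS
(quantum stochastic) and CPC (completely positive and contractive).

\subsection*{Notation}
Inner products are linear on the right, and $\omega_{x,y}$ is the functional
$T\mapsto\la x,Ty\ra$. Tensor products of $C^*$-algebras are spatial. A
\emph{representation} is a *-homomorphism into some $B(\Hil)$; it need not be
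unital. No space is assumed to be separable. For a Hilbert space $\kil$ and
$c\in\kil$ we put $\wh\kil=\bc\oplus\kil$ and $\wh c=\binom1c$. The operator
$\bc\to\kil$ sending $1$ to $c$ is written $|c\ra$, and its adjoint $\la c|$.
The function equal to $c$ on $[0,t[$ and to $0$ elsewhere is written
$c_{[0,t[}$.

\subsection*{Representations}
Let $\alg$ be a unital $C^*$-algebra and let $\Phi:\alg\to B(\Hil)$ be CPC.
Then there is a representation $\pi$ of $\alg$, on a Hilbert space containing
$\Hil$, such that
\begin{equation}\label{stinespring}
\la x,\Phi(a)y\ra=\la x,\pi(a)y\ra,\qquad x,y\in\Hil,\ a\in\alg.
\end{equation}
Indeed, Stinespring's theorem gives $\Phi=R^*\rho(\cdot)R$ for a unital
representation $\rho$ and a contraction $R$. Put $\pi=\rho\oplus0$ and embed
$\Hil$ by $x\mapsto\big(Rx,(I-R^*R)^{1/2}x\big)$. If $\Phi$ is unital then $R$
is an isometry, and we take $\pi=\rho$ instead.

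Fix a free ultrafilter $\Ult$ on $\bn$. The \emph{ultraproduct} of a sequence
of representations $(\pi_n,\Hil_n)$ acts on the Hilbert space obtained by
separation and completion from the space of bounded sequences $(x_n)$,
$x_n\in\Hil_n$. Writing $[x_n]$ for the class of such a sequence, the inner
product and the representation are
\[
\big\la[x_n],[y_n]\big\ra=\lim_{\Ult}\la x_n,y_n\ra,\qquad
\pi(a)[x_n]=[\pi_n(a)x_n].
\]
If every $\pi_n$ is unital then so is $\pi$.

\subsection*{Fock space}
A general reference is \cite{lect}. Given a Hilbert space $\kil$, the
\emph{noise dimension space}, let $\Fock=\Fock_\kil$ be the symmetric Fock
space over $L^2(\br_+;\kil)$, and $\Fock_{[s,t[}$ that over $L^2([s,t[;\kil)$.
Exponential vectors satisfy $\la\ve(f),\ve(g)\ra=e^{\la f,g\ra}$, and
$\Omega=\ve(0)$ is the vacuum. Let $\Step=\Step_\kil$ be the linear span of
the functions $c_{[0,t[}$; the vectors $\ve(f)$, $f\in\Step$, are total in
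$\Fock$. The factorisation $\Fock=\Fock_{[0,t[}\ot\Fock_{[t,\infty[}$, under
which exponential vectors are simple tensors, identifies $B(\Fock_{[0,t[})$
with a unital subalgebra of $B(\Fock)$. The time shift $\sigma_s$ carries
$B(\Fock_{[0,t[})$ onto $B(\Fock_{[s,s+t[})$. The \emph{Weyl operator} of
$h\in L^2(\br_+;\kil)$ is the unitary determined by
\[
\Weyl(h)\ve(f)=e^{-\frac12\|h\|^2-\la h,f\ra}\,\ve(f+h).
\]

We also use the time-ordered description of Fock space:
\begin{equation}\label{ordered}
\Fock_{[0,t[}=\bigoplus_{n\geq0}L^2\big(\Sigma_n(t)\big)\ot\kil^{\ot n},
\qquad \Sigma_n(t)=\{0\leq s_1<\dots<s_n<t\}.
\end{equation}
Here the zeroth summand is $\bc$, and the $n$th component of $\ve(f)$ is the
function $f(s_1)\ot\dots\ot f(s_n)$. The simplex $\Sigma_n(t)$ has volume
$t^n/n!$.

\section{QS convolution cocycles and their associated semigroups}

\subsection*{$C^*$-hyperbialgebras}

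\begin{defn}
A \emph{$C^*$-hyperbialgebra} is a unital $C^*$-algebra $\alg$ together with a
unital completely positive map $\Com:\alg\to\alg\ot\alg$ and a character
$\Cou$ such that
\[
(\Com\ot\id)\circ\Com=(\id\ot\Com)\circ\Com,\qquad
(\Cou\ot\id)\circ\Com=\id=(\id\ot\Cou)\circ\Com .
\]
It is a \emph{$C^*$-bialgebra} when $\Com$ is a *-homomorphism.
\end{defn}

From here on $\alg$ is a $C^*$-hyperbialgebra. The convolution
$\phi\star\psi=(\phi\ot\psi)\circ\Com$ of completely bounded operator-valued
maps on $\alg$ is associative, and makes $\alg^*$ a Banach algebra with unit
$\Cou$. It satisfies
\begin{equation}\label{slice}
\omega_{x\ot x',y\ot y'}\circ(\phi\star\psi)=
(\omega_{x,y}\circ\phi)\star(\omega_{x',y'}\circ\psi).
\end{equation}

\subsection*{Cocycles and semigroups}

\begin{defn}
A \emph{QS convolution cocycle} on $\alg$, with noise dimension space $\kil$,
is a pointwise weakly measurable family of completely bounded maps
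$l_t:\alg\to B(\Fock_{[0,t[})\subset B(\Fock_\kil)$, $t\geq0$, such that
\begin{equation}\label{cocycle}
l_0=\Cou(\cdot)I,\qquad l_{s+t}=l_s\star(\sigma_s\circ l_t),\qquad s,t\geq0.
\end{equation}
It is \emph{Markov-regular} if
$t\mapsto\lambda_t:=\omega_{\Omega,\Omega}\circ l_t$ is norm-continuous. It is
called CPC, unital or *-homomorphic if each $l_t$ is so.
\end{defn}

Any family of completely bounded maps $l_t:\alg\to B(\Fock_{[0,t[})$ is
determined by the functionals
\[
l_t^{f,g}:=e^{-\la f,g\ra}\,\omega_{\ve(f),\ve(g)}\circ l_t,
\qquad f,g\in\Step .
\]
These depend only on the restrictions of $f$ and $g$ to $[0,t[$, so
$l_t^{c,d}$ makes sense for constants $c,d\in\kil$. By \eqref{slice}, the
identities \eqref{cocycle} are equivalent to
\begin{equation}\label{weak}
l_0^{f,g}=\Cou,\qquad
l_{s+t}^{f,g}=l_s^{f,g}\star l_t^{f(s+\cdot),\,g(s+\cdot)},
\qquad s,t\geq0,\ f,g\in\Step.
\end{equation}

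\begin{lemma}\label{semi}
Let $l$ be a Markov-regular CPC QS convolution cocycle. Then the
\emph{associated generators}
\[
\gamma_{c,d}:=\lim_{t\to0^+}t^{-1}\big(l_t^{c,d}-\Cou\big),\qquad c,d\in\kil,
\]
exist as norm limits in $\alg^*$. If $0=t_0<\dots<t_m=t$ and $f,g\in\Step$
take the values $c_i,d_i$ on $[t_{i-1},t_i[$, then
\begin{equation}\label{product}
l_t^{f,g}=\exp_\star\big((t_1-t_0)\gamma_{c_1,d_1}\big)\star\dots\star
\exp_\star\big((t_m-t_{m-1})\gamma_{c_m,d_m}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}, $(l_t^{c,d})_{t\geq0}$ is a semigroup in the unital Banach
algebra $\alg^*$. As $t\to0^+$, the vectors $\ve(c_{[0,t[})$ and
$\ve(d_{[0,t[})$ tend to $\Omega$. Since $\|l_t\|\leq1$, it follows that
$\|l_t^{c,d}-\lambda_t\|\to0$. The semigroup is thus norm-continuous at $0$,
and so has the form $\exp_\star(t\gamma_{c,d})$. Iterating \eqref{weak} gives
\eqref{product}.
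\end{proof}

\subsection*{Stochastic generators}
This subsection serves only to translate our results into the language of
\cite{Ska}; the dilation theorem does not depend on it. For a completely
bounded map $\varphi:\alg\to B(\wh\kil)$ put
$\varphi_{c,d}=\omega_{\wh c,\wh d}\circ\varphi$. The process $l^\varphi$ with
\emph{stochastic generator} $\varphi$ is the weakly regular weak solution of
$dl_t=l_t\star d\Lambda_\varphi(t)$, $l_0=\Cou(\cdot)I$ (\cite{LS2}). In other
words, its functionals $l_t^{f,g}$ are locally bounded in $t$ and satisfy
\[
l_t^{f,g}(a)=\Cou(a)+\int_0^t
\big(l_s^{f,g}\star\varphi_{f(s),g(s)}\big)(a)\,ds,\qquad a\in\alg .
\]
This linear equation has piecewise constant coefficients, and its unique
solution is the product \eqref{product} with $\varphi_{c,d}$ in place of
$\gamma_{c,d}$. Hence $l^\varphi$, if it is CPC, is a Markov-regular QS
convolution cocycle. Moreover, a Markov-regular CPC QS convolution cocycle
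equals $l^\varphi$ exactly when $\gamma_{c,d}=\varphi_{c,d}$ for all
$c,d\in\kil$.

\section{Generators of CPC QS convolution cocycles}

The only estimate we need says that a vector whose functional is close to the
counit is close to a vector on which $\alg$ acts by the counit.

\begin{lemma}\label{near}
Let $(\pi,\Hil)$ be a representation of $\alg$ and let $v\in\Hil$ be a unit
vector. Then there is $w\in\Hil$ such that $\pi(a)w=\Cou(a)w$ for all
$a\in\alg$, and
\[
\|v-w\|^2\leq\|\omega_{v,v}\circ\pi-\Cou\|.
\]
\end{lemma}

\begin{proof}
Extend $\Cou$ and $\pi$ to normal *-homomorphisms on $\alg^{**}$. The kernel
of $\Cou$ there is a weak*-closed ideal, so it equals $(1-z)\alg^{**}$ for a
central projection $z$. Thus $\Cou(z)=1$ and $az=\Cou(a)z$ for $a\in\alg$. The
vector $w=\pi(z)v$ therefore has the first property. Since $\pi(z)$ is a
projection,
\[
\|v-w\|^2=1-\la v,\pi(z)v\ra=(\Cou-\omega_{v,v}\circ\pi)(z)
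\leq\|\omega_{v,v}\circ\pi-\Cou\|. \qedhere
\]
\end{proof}

\begin{thm}\label{triple}
Let $l$ be a Markov-regular CPC QS convolution cocycle on a
$C^*$-hyperbialgebra $\alg$, with noise dimension space $\kil_0$. Then there
are a Hilbert space $\kil\supset\kil_0$, a representation $\pi$ of $\alg$ on
$\kil$ and a vector $\eta\in\kil$ such that the associated generators of $l$
are given, for $c,d\in\kil_0$, by
\begin{equation}\label{form}
\gamma_{c,d}(a)=\big\la\eta+c,\big(\pi(a)-\Cou(a)I\big)(\eta+d)\big\ra,
\qquad a\in\alg .
\end{equation}
If $l$ is unital then $\pi$ may be chosen unital.
\end{thm}

\begin{proof}
For $n\geq1$ apply \eqref{stinespring} to $l_{1/n}$, obtaining a
representation $\pi_n$ on a Hilbert space $\Hil_n\supset\Fock_{\kil_0}$. Let
$(\pi,\kil)$ be the ultraproduct of these representations; it is unital if $l$
is. We have $\omega_{\Omega,\Omega}\circ\pi_n=\lambda_{1/n}$, so
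Lemma~\ref{near} provides vectors $w_n\in\Hil_n$ such that
$\pi_n(a)w_n=\Cou(a)w_n$ for all $a\in\alg$, and
\[
n\|\Omega-w_n\|^2\leq n\|\lambda_{1/n}-\Cou\|
\longrightarrow\|\gamma_{0,0}\|.
\]
For $c\in\kil_0$ write $u_n(c)=\ve(c_{[0,1/n[})\in\Hil_n$. Then
\begin{equation}\label{inner}
n\big\la u_n(c)-\Omega,\,u_n(d)-\Omega\big\ra=
n\big(e^{\la c,d\ra/n}-1\big)\longrightarrow\la c,d\ra .
\end{equation}
The following sequences are therefore bounded, and define vectors in $\kil$:
\[
\eta:=\big[\sqrt n\,(\Omega-w_n)\big],\qquad
Vc:=\big[\sqrt n\,(u_n(c)-\Omega)\big].
\]
By \eqref{inner} the map $V:\kil_0\to\kil$ preserves inner products. Expanding
$\|V(c+\alpha d)-Vc-\alpha Vd\|^2$, for $\alpha\in\bc$, shows that it is a
linear isometry.

Now $\eta+Vc=[\sqrt n\,(u_n(c)-w_n)]$, and $w_n$ is annihilated both by
$\pi_n(a)-\Cou(a)I$ and by its adjoint. Hence
\begin{align*}
\big\la\eta+Vc,\big(\pi(a)-\Cou(a)I\big)(\eta+Vd)\big\ra
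&=\lim_\Ult\, n\big\la u_n(c),\big(\pi_n(a)-\Cou(a)I\big)u_n(d)\big\ra\\
&=\lim_\Ult\, e^{\la c,d\ra/n}\,n\big(l_{1/n}^{c,d}(a)-\Cou(a)\big)\\
&=\gamma_{c,d}(a).
\end{align*}
Identifying $\kil_0$ with $V\kil_0$ gives \eqref{form}.
\end{proof}

Splitting $\kil$ along the projection $\pi(1)$ turns \eqref{form} into
Theorem 3.3 of \cite{Ska}. The existence of a stochastic generator, which is a
hypothesis there, becomes part of the conclusion.

\begin{thm}\label{block}
Let $l$ be as in Theorem~\ref{triple}. Then $l=l^\varphi$ for a unique
completely bounded map $\varphi:\alg\to B(\wh{\kil_0})$. There are a unital
representation $(\rho,\Kil)$ of $\alg$, a contraction $D\in B(\kil_0;\Kil)$,
vectors $\xi\in\Kil$ and $e\in\kil_0$, and a real number $r\leq-\|e\|^2$ such
that, for all $a\in\alg$,
\begin{equation}\label{matrix}
\varphi(a)=
\begin{bmatrix}
\Cou(a)(r-\|\xi\|^2)+\la\xi,\rho(a)\xi\ra & \Cou(a)\la b|+\delta(a^*)^*D\\
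\Cou(a)|b\ra+D^*\delta(a) & D^*\rho(a)D-\Cou(a)I
\end{bmatrix},
\end{equation}
where $b=(I-D^*D)^{1/2}e$ and $\delta(a)=\big(\rho(a)-\Cou(a)I\big)|\xi\ra$.
\end{thm}

\begin{proof}
Take $(\kil,\pi,\eta)$ from Theorem~\ref{triple}, let $V:\kil_0\to\kil$ be the
inclusion, and put
\[
\varphi(a)=S^*\big(\pi(a)-\Cou(a)I\big)S,\qquad
S=\begin{bmatrix}|\eta\ra & V\end{bmatrix}:\wh{\kil_0}\to\kil .
\]
Then \eqref{form} says that $\gamma_{c,d}=\varphi_{c,d}$, so $l=l^\varphi$.
Uniqueness holds because the vectors $\wh c$ span $\wh{\kil_0}$.

Let $p=\pi(1)$ and $\Kil=p\kil$, so that $\pi=\rho\oplus0$ with $\rho$ a
unital representation on $\Kil$. Set
\[
\xi=p\eta,\qquad D=pV,\qquad \zeta=(I-p)\eta,\qquad C=(I-p)V.
\]
Then $C^*C=I-D^*D$, and multiplying out the definition of $\varphi$ gives
\eqref{matrix} with $r=-\|\zeta\|^2$ and $b=-C^*\zeta$. Finally, let
$C=Y(I-D^*D)^{1/2}$ be the polar decomposition and take $e=-Y^*\zeta$.
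\end{proof}

\section{Construction of *-homomorphic dilations}

For a closed subspace $\kil_0$ of $\kil$, let
$J:\Fock_{\kil_0}\to\Fock_\kil$ be the isometry $\ve(f)\mapsto\ve(f)$. The map
$T\mapsto J^*TJ$ is the vacuum conditional expectation.

\begin{defn}
Let $j$ and $l$ be QS convolution cocycles with noise dimension spaces $\kil$
and $\kil_0$ respectively. Then $j$ is a \emph{stochastic dilation} of $l$ if
$l_t(a)=J^*j_t(a)J$ for all $t\geq0$ and $a\in\alg$.
\end{defn}

Given a representation $(\pi,\kil)$ of $\alg$ and a vector $\eta\in\kil$, we
write down a cocycle with associated generators \eqref{form}. Let
$\pi^{\star n}:\alg\to B(\kil^{\ot n})$ be the $n$th convolution power of
$\pi$, with $\pi^{\star0}=\Cou$. In the decomposition \eqref{ordered} of
$\Fock_{[0,t[}$ define
\begin{equation}\label{explicit}
j^{\pi,\eta}_t(a)=\Weyl(\eta_{[0,t[})^*
\Big(\bigoplus_{n\geq0}I_{L^2(\Sigma_n(t))}\ot\pi^{\star n}(a)\Big)
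\Weyl(\eta_{[0,t[}).
\end{equation}

\begin{propn}\label{model}
The family $j=j^{\pi,\eta}$ is a Markov-regular CPC QS convolution cocycle,
and its associated generators are given by \eqref{form} for all $c,d\in\kil$.
It is unital if $\pi$ is unital, and *-homomorphic if $\alg$ is a
$C^*$-bialgebra.
\end{propn}

\begin{proof}
For $n\geq1$ the map $\pi^{\star n}$ is the representation $\pi^{\ot n}$
composed with an iterate of $\Com$. It is thus CPC, unital if $\pi$ is, and
*-homomorphic if $\Com$ is. These properties pass to $j_t$ by
\eqref{explicit}.

A Weyl operator $\Weyl(h)$ sends $\ve(f)$ and $\ve(g)$ to multiples
$\alpha\,\ve(f+h)$ and $\beta\,\ve(g+h)$, and unitarity gives
$e^{-\la f,g\ra}\overline\alpha\beta=e^{-\la f+h,g+h\ra}$. For $f,g\in\Step$
put $\mu_s=\omega_{\eta+f(s),\eta+g(s)}\circ\pi$. By \eqref{slice} and the
description of exponential vectors in \eqref{ordered},
\[
j_t^{f,g}=e^{-\int_0^t\la\eta+f(s),\eta+g(s)\ra\,ds}\,
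\sum_{n\geq0}\int_{\Sigma_n(t)}
\mu_{s_1}\star\dots\star\mu_{s_n}\,ds_1\cdots ds_n ,
\]
the zeroth term being $\Cou$. The $n$th term has norm at most
$(t\sup_s\|\mu_s\|)^n/n!$, so the series converges absolutely in $\alg^*$ and
is norm-continuous in $t$. This gives measurability and Markov-regularity.
Sorting the points of $\Sigma_n(s+t)$ by the number of coordinates less than
$s$, we have
\[
\Sigma_n(s+t)=\bigsqcup_{m=0}^n\Sigma_m(s)\times\big(s+\Sigma_{n-m}(t)\big),
\]
which gives \eqref{weak}. For constants $f=c$ and $g=d$ the series is an
exponential one:
\[
j_t^{c,d}=\exp_\star\Big(t\big(\omega_{\eta+c,\eta+d}\circ\pi-
\la\eta+c,\eta+d\ra\,\Cou\big)\Big).
\]
The generator of this semigroup is \eqref{form}.
\end{proof}

The main theorem follows by comparing generators.

\begin{thm}[\cite{Ska}]\label{main}
Let $l$ be a Markov-regular CPC QS convolution cocycle on a $C^*$-bialgebra.
Then $l$ has a stochastic dilation which is Markov-regular and *-homomorphic.
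The dilation may be taken of the form \eqref{explicit}, and unital if $l$ is
unital.
\end{thm}

\begin{proof}
Take $(\kil,\pi,\eta)$ from Theorem~\ref{triple} and let $j=j^{\pi,\eta}$. By
Proposition~\ref{model}, $j$ is a Markov-regular *-homomorphic QS convolution
cocycle, unital if $l$ is, and it has the same associated generators as $l$
for $c,d\in\kil_0$. By \eqref{product}, $j_t^{f,g}=l_t^{f,g}$ for all
$f,g\in\Step_{\kil_0}$. That is, $J^*j_t(a)J=l_t(a)$.
\end{proof}

\begin{remarks}
The ultraproduct $\kil$ may be replaced by its smallest closed $\pi$-invariant
subspace containing $\kil_0$ and $\eta$. This subspace is separable if $\alg$
and $\kil_0$ are.

Theorems~\ref{triple} and~\ref{block} have converses on any
$C^*$-hyperbialgebra. For arbitrary $\kil\supset\kil_0$, $\pi$ and $\eta$, the
maps $J^*j^{\pi,\eta}_t(\cdot)J$ satisfy \eqref{weak}, and so form a
Markov-regular CPC QS convolution cocycle with associated generators
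\eqref{form}. Every map \eqref{matrix} arises in this way: take
$\pi=\rho\oplus0\oplus0$ on $\Kil\oplus\kil_0\oplus\bc$, with
\[
Vc=\big(Dc,\,(I-D^*D)^{1/2}c,\,0\big),\qquad
\eta=\big(\xi,\,-e,\,(-r-\|e\|^2)^{1/2}\big).
\]

Lemma~\ref{near} relies on $\Cou$ being a character. Our argument is therefore
specific to convolution cocycles, and does not reprove the results of
\cite{dilate} on standard QS cocycles.
\end{remarks}

\section{Stinespring decomposition of QS convolution cocycles}

We finish with Theorem 5.3 of \cite{Ska}. Its statement contains a QS
differential equation, so we recall the first fundamental formula of QS
calculus in the case we need (see \cite{lect}). Let $\tau\in B(\wh\kil)$ and
let $W_t\in B(\Fock_{[0,t[})$, $t\geq0$, be a strongly continuous family of
contractions. Then $(\tau\ot W_t)_{t\geq0}$ is QS integrable and, for
$f,g\in\Step$,
\begin{equation}\label{fff}
\Big\la\ve(f),\int_0^t(\tau\ot W_s)\,d\Lambda_s\;\ve(g)\Big\ra=
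\int_0^t\big\la\wh{f(s)},\tau\wh{g(s)}\big\ra\,
\big\la\ve(f),W_s\ve(g)\big\ra\,ds .
\end{equation}

When $\kil=\kil_0\oplus\kil_1$ we identify $\Fock_\kil$ with
$\Fock_{\kil_0}\ot\Fock_{\kil_1}$. We write $P_t$ for the projection on
$\Fock_{\kil_1}$ given by $\ve(g)\mapsto\ve(g1_{[t,\infty[})$.

\begin{thm}\label{decomp}
Let $l$ be a Markov-regular CPC QS convolution cocycle on a $C^*$-bialgebra
$\alg$, with noise dimension space $\kil_0$. Then there are a Hilbert space
$\kil=\kil_0\oplus\kil_1$, a Markov-regular unital *-homomorphic QS
convolution cocycle $j'$ with noise dimension space $\kil$, and contractions
$W_t\in B(\Fock_{[0,t[})\subset B(\Fock_\kil)$ such that
\[
l_t(a)\ot P_t=W_t^*j'_t(a)W_t,\qquad t\geq0,\ a\in\alg .
\]
Moreover, for some $\tau\in B(\wh\kil)$, $W$ is a strong solution of
\begin{equation}\label{qsde}
dW_t=(\tau\ot W_t)\,d\Lambda_t,\qquad W_0=I .
\end{equation}
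\end{thm}

The equation in \cite{Ska} has the integrand $\tau\ot j'_t(1)W_t$. It
coincides with \eqref{qsde} here, since our cocycle $j'$ is unital.

\begin{proof}
Let $j=j^{\pi,\eta}$ be the dilation of Theorem~\ref{main}. Put
$\kil_1=\kil\ominus\kil_0$ and $p=\pi(1)$, and let $q\in B(\kil)$ be the
projection onto $\kil_0$. The map $\pi'=\pi+\Cou(\cdot)(I-p)$ is a unital
representation, so $j':=j^{\pi',\eta}$ is a cocycle of the required kind. From
$\pi=p\,\pi'(\cdot)\,p$ we get
$\pi^{\star n}=p^{\ot n}(\pi')^{\star n}(\cdot)\,p^{\ot n}$. As
$p^{\ot n}=\pi^{\star n}(1)$, formula \eqref{explicit} shows that
\[
j_t(a)=j_t(1)\,j'_t(a)\,j_t(1).
\]
Let $Q_t=I\ot P_t$, and let $J_t$ be the counterpart of $J$ for the Fock
spaces over $[0,t[$. In the factorisation
$\Fock_{[0,t[}\ot\Fock_{[t,\infty[}$ we have $Q_t=J_tJ_t^*\ot I$. Since $j$
dilates $l$,
\[
Q_tj_t(a)Q_t=J_t\,l_t(a)J_t^*\ot I=l_t(a)\ot P_t .
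\]
The contractions $W_t:=j_t(1)Q_t$ therefore give the decomposition.

It remains to verify \eqref{qsde}. For $g\in\Step$ we have
$Q_t\ve(g)=\ve(g^t)$, where $g^t$ equals $qg$ on $[0,t[$ and $g$ elsewhere.
Evaluation at $1$ is a character of $(\alg^*,\star)$, so \eqref{product} and
\eqref{form} yield
\begin{align*}
\big\la\ve(f),W_t\ve(g)\big\ra
&=\exp\Big(\la f,g^t\ra+
\int_0^t\big\la\eta+f(s),(p-I)(\eta+qg(s))\big\ra\,ds\Big)\\
&=\exp\Big(\la f,g\ra+\int_0^t\big\la\wh{f(s)},\tau\wh{g(s)}\big\ra\,ds\Big)
\end{align*}
for $f,g\in\Step$, where
\[
\tau=\begin{bmatrix}\la\eta|\\ I\end{bmatrix}(p-I)
\begin{bmatrix}|\eta\ra & q\end{bmatrix}+
\begin{bmatrix}0&0\\0&q-I\end{bmatrix}.
\]
In particular $W$ is weakly continuous. The first line, with $f=g^t$, shows
that $\|W_t\ve(g)\|^2=\la\ve(g^t),W_t\ve(g)\ra$ is also continuous in $t$, so
$W$ is strongly continuous. Differentiating the second line shows that
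$\la\ve(f),(W_t-I)\ve(g)\ra$ equals the right-hand side of \eqref{fff}. Hence
$W_t=I+\int_0^t(\tau\ot W_s)\,d\Lambda_s$ on the vectors $\ve(g)$,
$g\in\Step$.
\end{proof}

\end{document}
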